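\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Nota}[Def]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\Sol}{\mathit{Sol}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Twisted period relations for $F_C$ with arbitrary shifts]
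{Twisted period relations for Lauricella's $F_C$ \\ with arbitrary integer shifts, \\ and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the twisted period relations for Lauricella's hypergeometric function $F_C$ in closed form, for every integer shift of the parameters and every number of variables. The formula covers logarithmic and reducible cases, and it holds for the system of rank $p^m$ which generalizes both $F_C$ and ${}_pF_{p-1}$. We determine the denominator of the right-hand side and the shifts for which it is zero or a monomial, and we obtain the whole intersection form of the twisted cohomology groups of $F_C$. Conversely, we prove that two irreducible systems $E_C$ admit no other nontrivial bilinear relation with constant coefficients and rational right-hand side.
\end{abstract}

\maketitle

\section{Introduction}
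For $z\in\C$ and $N\in\Z$, put $(z)_N=\Ga(z+N)/\Ga(z)$. Lauricella's series
$$
F_C(a,b,c;x)=\sum_{n_1,\ldots,n_m\geq0}
\frac{(a)_{n_1+\cdots+n_m}(b)_{n_1+\cdots+n_m}}{(c_1)_{n_1}\cdots(c_m)_{n_m}\,n_1!\cdots n_m!}\,x_1^{n_1}\cdots x_m^{n_m}
$$
solves a system $E_C(a,b,c)$ of rank $2^m$. If no $c_l$ is an integer, a basis of local solutions is given by
$$
f_I=\prod_{l\in I}x_l^{1-c_l}\cdot F_C(a_I,b_I,c^I;x),\qquad I\subset\{1,\ldots,m\}.
$$
Here $a_I=a+\sum_{l\in I}(1-c_l)$, $b_I=b+\sum_{l\in I}(1-c_l)$, and $c^I$ is obtained from $c$ by replacing $c_l$ with $2-c_l$ for $l\in I$. Let $f'_I$ be the same basis for parameters $(a',b',c')$ such that $a+a'$, $b+b'$ and all $c_l+c'_l$ are integers. A twisted period relation for $F_C$ is an evaluation of the sum
\begin{equation}\label{FC-sum}
\sum_I\kappa_If_If'_I,\qquad
\kappa_I=(1-a_I)_{a_I+a'_I-1}\,(1-b_I)_{b_I+b'_I-1}\prod_{l=1}^m(c^I_l)_{1-c^I_l-c'^I_l}.
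\end{equation}

Goto \cite[Theorem 6.1]{G} used the intersection theory of \cite{CM} to evaluate (\ref{FC-sum}) for two shifts; see also the survey \cite{G2}. The sum is a constant for $(a',b',c')=(2-a,-b,2-c)$, and for $m\geq2$ it is zero for $(a',b',c')=(2-a,1-b,2-c)$. For $m=2$, Goto and Matsumoto \cite{GM} computed an intersection matrix and obtained a third relation. The intersection number needed to extend it to all $m$ was left open in \cite[Remark 5.4]{G}. For GKZ systems, Matsubara-Heo \cite{MH} expressed cohomology intersection numbers as bilinear sums of infinite series, and Matsubara-Heo and Takayama \cite{MT} gave an algorithm which computes them for a given system. In one variable, sums of this kind are known as duality relations \cite{BJ,FKY}. They were evaluated for all shifts by Karp and Kuznetsov \cite{KK}; see also \cite{KZ}.

In this paper, we treat all shifts in any number of variables. Our first main theorem (Theorem \ref{TPR}) expresses (\ref{FC-sum}) as an explicit finite sum. We prove it for the system of rank $p^m$ studied in \cite{KMOT}, which is $E_C$ for $p=2$ and the equation of ${}_pF_{p-1}$ for $m=1$. Theorem \ref{shape} determines the poles, the degree and the support of the resulting rational function. For $F_C$, put
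\begin{align*}
D&=a+a'+b+b'-\textstyle\sum_l(c_l+c'_l)+m-1,\\
\mu&=\min(a+a',b+b')+\textstyle\sum_l\min(0,2-c_l-c'_l),
\end{align*}
and let $(a,b,c)$ be generic. If $D>0$, then (\ref{FC-sum}) has a pole of order exactly $D$ along the hypersurface $\prod(1\pm\sqrt{x_1}\pm\cdots\pm\sqrt{x_m})=0$. If $D\leq0$, it is zero for $\mu>0$, and a monomial times a polynomial of degree $-\mu$ for $\mu\leq0$. As an application, Theorem \ref{C-intersection} gives the intersection numbers of all twisted cocycles.

Our second main theorem (Theorem \ref{complete}) is a converse. Take any two irreducible systems $E_C$, with no relation assumed between their parameters. If a linear combination of products of their solutions is a rational function, then this identity is a linear combination of the relations in Theorem \ref{TPR} and of the identities $fg-gf=0$, multiplied by power functions. No genericity is needed, so the theorem includes the algebraic, imprimitive and logarithmic cases.

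The proofs go as follows. We write the coefficients of (\ref{FC-sum}) as sums of residues of rational functions, as is done in one variable in \cite{KK}. We then expand each factor of these functions in an inverse factorial series. This is a formal version of the classical expansion of a product of Gamma functions (see \cite[Chapter 2]{PK}). It turns the residues into finite differences of a single Pochhammer symbol, and the remaining sum is a multinomial series. For the converse, the monodromy around the singular hypersurface turns any further relation into one with two terms, and we exclude these by a local computation.

Sections \ref{sec-sum}--\ref{sec-shape} require neither irreducibility nor $c_l\notin\Z$. For each shift, we exclude only finitely many hyperplanes of parameters, on which the bilinear sum is not defined. In Sections \ref{sec-coh} and \ref{sec-complete}, we assume $p=2$ and irreducibility.

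\section{Differential equations and local solutions}
In this section, we write the system in a symmetric form and recall the facts that we use.

\begin{Nota}
We fix $m\geq1$ and $p\geq2$. The index $k$ runs from $0$ to $m$, the index $l$ from $1$ to $m$, and the index $i$ from $1$ to $p$. For a vector $v$, the sum of its entries is denoted by $|v|$. For $t\in\C^m$, we put $t_0=-|t|$ and $x^t=\prod_lx_l^{t_l}$. We write $\N=\{0,1,2,\ldots\}$ and $N_+=\max(N,0)$.
\end{Nota}

For a complex $(m+1)\times p$ matrix $\rho=(\rho_{ki})$, let $E(\rho)$ be the system
$$
\Bigl[\prod_i(\theta_l-\rho_{li})-x_l\prod_i(\theta_1+\cdots+\theta_m+\rho_{0i})\Bigr]f=0,
\qquad \theta_l=x_l\frac{\pa}{\pa x_l}.
$$
It is $E_C(a,b,c)$ when $p=2$ and the rows of $\rho$ are $(a,b),(0,1-c_1),\ldots,(0,1-c_m)$. Regard $f$ as the restriction to $x_0=(-1)^p$ of a homogeneous function of degree $0$ in $x_0,\ldots,x_m$. Then $E(\rho)$ says that
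\begin{equation}\label{symmetric}
x_k^{-1}\prod_i(\theta_k-\rho_{ki})f\quad\text{is independent of }k.
\end{equation}

Let $R(x)$ be the product of $1-y_1-\cdots-y_m$ over the $p^m$ choices of roots $y_l^p=x_l$. It is an irreducible polynomial of degree $p^{m-1}$ \cite{KMOT}. We put
$$
X=\{x\in(\C^*)^m\mid R(x)\neq0\},\qquad
\D=\Bigl\{x\in(\C^*)^m\Bigm|\sum_l|x_l|^{1/p}<1\Bigr\}.
$$
We fix $\dot x\in\D$ with positive coordinates, and denote the space of solutions to $E(\rho)$ near $\dot x$ by $\Sol(\rho)$. Its dimension is finite, because the principal symbols have no nontrivial common zero over $X$.

For $t\in\C^m$, the matrix $(\rho_{ki}+t_k)$, with the entries of each row in any order, is called a \emph{twist of $\rho$ by $t$}. Its solution space is $x^t\Sol(\rho)$. For $p=2$, every $\rho$ is a twist of the matrix of some $E_C(a,b,c)$.

We call $\rho$ \emph{non-logarithmic} if $\rho_{li}-\rho_{li'}\notin\Z$ for all $l$ and $i\neq i'$. For $I=(i_1,\ldots,i_m)\in\{1,\ldots,p\}^m$, we then put $\rho_I=(\rho_{1i_1},\ldots,\rho_{mi_m})$ and
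$$
f_I(\rho;x)=\sum_{j\in\N^m}C_\rho(\rho_I;j)\,x^{\rho_I+j},\qquad
C_\rho(s;j)=\frac{\prod_i(\rho_{0i}+|s|)_{|j|}}{\prod_{l,i}(1+s_l-\rho_{li})_{j_l}}.
$$
These are linearly independent solutions \cite{KMOT}. Their coefficients are bounded by $C(1+|j|)^C(|j|!/\prod j_l!)^p$, with $C$ locally bounded in $\rho$. Hence they converge on $\D$, locally uniformly in $x$ and $\rho$. For $E_C$ they are the solutions in the introduction, where $I$ is identified with $\{l\mid i_l=2\}$.

\begin{Prop}[\cite{HT}, \cite{GM2}]\label{known}
Let $p=2$. For every $\rho$, the solutions to $E(\rho)$ form a local system of rank $2^m$ on $X$. Its monodromy representation is irreducible if
\begin{equation}\label{irr}
\textstyle\sum_k\rho_{ki_k}\notin\Z\quad\text{for all }i_0,\ldots,i_m.
\end{equation}
\end{Prop}

For $E_C$, condition (\ref{irr}) reads $a_I,b_I\notin\Z$. By \cite{HT}, it is equivalent to the irreducibility of the system.

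For any $p$, we set
$$
\be_k=\sum_i\rho_{ki}-\frac{p-1}2,\qquad \ga=-\sum_k\be_k.
$$
We define $A_{k,0}=1,A_{k,1},A_{k,2},\ldots$ by the formal identity
\begin{equation}\label{A-def}
\Bigl[\prod_i\Bigl(z\frac d{dz}-p\rho_{ki}\Bigr)-z^p\Bigr]\,e^z\sum_{j\geq0}A_{k,j}z^{\be_k-j}=0.
\end{equation}
The operator sends $e^zz^{\be_k-j}$ to $e^zz^{\be_k-j}(-pjz^{p-1}+\text{lower terms})$. Thus the $A_{k,j}$ are uniquely determined, and they are polynomials in $\rho$. For $p=2$, they are the coefficients of Hankel's expansion of the modified Bessel function:
$$
A_{k,j}=\frac{(\frac12+\nu_k)_j(\frac12-\nu_k)_j}{2^j\,j!},\qquad \nu_k=\rho_{k1}-\rho_{k2}.
$$

\section{Bilinear sums and residues}\label{sec-sum}
In this section, we define the sum (\ref{FC-sum}) in a way which remains valid in the logarithmic cases.

We fix an integer matrix $r=(r_{ki})$ and put $\rho'=r-\rho$. A prime marks the objects attached to $\rho'$. We set
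$$
\mu_k=\min_ir_{ki},\quad D_k=\sum_ir_{ki}-p+1=\be_k+\be'_k,\quad
\mu=\sum_k\mu_k,\quad D=\sum_kD_k.
$$
Note that $D=-\ga-\ga'$.

\begin{Def}
We call $\rho$ admissible if there are no $i_0,\ldots,i_m$ such that $\sum_k\rho_{ki_k}$ and $\sum_k\rho'_{ki_k}$ both belong to $-\N$.
\end{Def}

This excludes finitely many hyperplanes, and none if $\mu>0$. For $n\in\Z$, consider the rational function
$$
Q_{k,n}(s)=\prod_i(s+1-\rho_{ki})_{r_{ki}-n-1}=\frac{P_{k,n}(s)}{\prod_{\zeta\in Z_{k,n}}(s-\zeta)}
$$
of degree $D_k-pn-1$. The polynomial $P_{k,n}$ is the product of the factors with $r_{ki}>n$, and $Z_{k,n}$ is the list of the numbers $\rho_{ki}+j$ with $0\leq j\leq n-r_{ki}$. For a function $F$ holomorphic near these points, let $\La_{k,n}(F)$ be the sum of the residues of $FQ_{k,n}$ there. Equivalently, $\La_{k,n}(F)$ is the divided difference of $FP_{k,n}$ at the nodes $Z_{k,n}$. It is holomorphic in $\rho$ even when nodes coincide, and it is zero if $n<\mu_k$.

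We define
\begin{equation}\label{B-def}
B(x,x')=\sum_{n\in\Z^m}(-1)^{pn_0}\,x'^{\,n}\Bigl(\bigotimes_l\La_{l,n_l}\Bigr)\Bigl((x/x')^s\,Q_{0,n_0}(-|s|)\Bigr),
\end{equation}
where $s=(s_1,\ldots,s_m)$ and $\La_{l,n_l}$ acts on $s_l$. Each term is defined for admissible $\rho$, because a sum of nodes $\rho_{ki_k}+j_k\in Z_{k,n_k}$ over $k=0,\ldots,m$ cannot vanish. Indeed, if it did, we would have $\sum\rho_{ki_k}=-\sum j_k$ and $\sum\rho'_{ki_k}=-\sum(n_k-r_{ki_k}-j_k)$.

\begin{Prop}\label{B-series}
\begin{enumerate}[(i)]
\item If $\rho$ is admissible and non-logarithmic, then
$$
B(x,x')=\sum_I\kappa_I\,f_I(\rho;x)\,f_I(\rho';x'),
$$
where $r_I=\rho_I+\rho'_I$ and
$$
\kappa_I=(-1)^{p|r_I|}\prod_i(1-\rho_{0i}-|\rho_I|)_{r_{0i}+|r_I|-1}
\prod_l\prod_{i\neq i_l}(1+\rho_{li_l}-\rho_{li})_{r_{li}-r_{li_l}-1}.
$$
\item For every admissible $\rho$, the series (\ref{B-def}) converges for $x,x'\in\D$. It is holomorphic in $\rho$, and it belongs to $\Sol(\rho)\ot\Sol(\rho')$.
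\end{enumerate}
\end{Prop}
\begin{proof}
(i) Put $W_n(s)=(-1)^{pn_0}Q_{0,n_0}(-|s|)\prod_lQ_{l,n_l}(s_l)$. From
$$
\frac{Q_{k,n}(s)}{Q_{k,n+1}(s+1)}=\prod_i(s+1-\rho_{ki}),\qquad
\frac{Q_{k,n}(s)}{Q_{k,n+1}(s)}=(-1)^p\prod_i(n-s+1-\rho'_{ki}),
$$
we obtain, for $j,j'\in\N^m$,
\begin{equation}\label{shift}
W_{n+j+j'}(s+j)=W_n(s)\,C_\rho(s;j)\,C_{\rho'}(n-s;j').
\end{equation}
The residues in (\ref{B-def}) are taken at the simple poles $s=\rho_I+j$, with $n=r_I+j+j'$. The residue of $W_{r_I}$ at $\rho_I$ is $\kappa_I$. Hence (\ref{shift}) gives the claim.

(ii) The terms of (\ref{B-def}) are holomorphic in admissible $\rho$. By (i), the series converges normally on compact sets which avoid the hyperplanes $\rho_{li}-\rho_{li'}\in\Z$. The maximum principle, applied on small discs transverse to these hyperplanes, extends the convergence across them. By continuity, $B$ solves $E(\rho)$ in $x$ and $E(\rho')$ in $x'$. Since both solution spaces have finite dimension, $B$ lies in their tensor product.
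\end{proof}

For $E_C$, the function $B(x,x)$ is the sum (\ref{FC-sum}). Each non-admissible hyperplane is a pole of some $\kappa_I$.

\begin{Ex}
Let $\rho_{li}=\rho'_{li}=0$ for all $l,i$. For $E_C$, this is the case $c_l=c'_l=1$. The logarithmic solutions arise from the Taylor coefficients at $s=0$ of the Frobenius series $\Phi_\rho(s;x)=\sum_jC_\rho(s;j)x^{s+j}$. By (\ref{shift}),
$$
B(x,x')=\Res_{s=0}\frac{Q_{0,0}(-|s|)\,\Phi_\rho(s;x)\,\Phi_{\rho'}(-s;x')}{(s_1\cdots s_m)^p}.
$$
\end{Ex}

The next lemma replaces the $p$ Pochhammer symbols in $Q_{k,n}$ by one. Its coefficients $A_{k,j}A'_{k,j'}$ do not depend on $n$.

\begin{Lem}\label{expansion}
In $\C((s^{-1}))$, we have
$$
Q_{k,n}(s)=p^{pn+1-D_k}\sum_{j,j'\geq0}(-1)^{j'}A_{k,j}A'_{k,j'}\,(ps+1-\be_k+j)_{D_k-pn-1-j-j'}.
$$
\end{Lem}
\begin{proof}
Put $\phi_j(s)=1/(ps+1-\be_k)_j$ for $j\in\Z$, and $q(s)=\prod_{h=0}^{p-1}(ps-\be_k-h)$. Then
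$$
ps\,\phi_j(s)=\phi_{j-1}(s)+(\be_k-j)\phi_j(s),\qquad q(s)\phi_j(s-1)=\phi_{j-p}(s).
$$
The operators $z\,d/dz$ and $z^p$ act on the functions $e^zz^{\be_k-j}$ by the same rules. By (\ref{A-def}), the series $G=\sum_{j\geq0}A_{k,j}\phi_j=1+O(s^{-1})$ therefore satisfies
$$
\frac{G(s-1)}{G(s)}=\frac{p^p\prod_i(s-\rho_{ki})}{q(s)}.
$$
Define $\phi'_j$, $q'$ and $G'$ in the same way from $\rho'$. The function
$$
H(s)=(ps+1-\be_k)_{D_k-pn-1}=\frac{\Ga(ps-pn+\be'_k)}{\Ga(ps+1-\be_k)}
$$
satisfies $H(s-1)/H(s)=(-1)^pq(s)/q'(n+1-s)$. Thus $G(s)G'(n-s)H(s)$ and $Q_{k,n}(s)$ are both multiplied by $\prod_i(s-\rho_{ki})/(s+\rho'_{ki}-n-1)$ under $s\mapsto s-1$. An element of $\C((s^{-1}))$ invariant under this shift is constant. Comparing the leading terms, we get
$$
Q_{k,n}(s)=p^{pn+1-D_k}G(s)G'(n-s)H(s).
$$
Finally, $\phi_j(s)\phi'_{j'}(n-s)H(s)=(-1)^{j'}(ps+1-\be_k+j)_{D_k-pn-1-j-j'}$.
\end{proof}

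\section{Twisted period relations}
We now state the first main theorem.

\begin{Th}[Twisted period relations]\label{TPR}
For every integer matrix $r$ and every admissible $\rho$, we have
$$
B(x,x)=B_1(x)+B_2(x),
$$
where $B_1$ and $B_2$ are the finite sums
\begin{align*}
B_1(x)&=p^{1-m-D}\sum_y\sum_{\substack{j,j'\in\N^{m+1}\\ |j|+|j'|<D}}(-1)^{|j'|}\,(\ga+1+|j|)_{D-1-|j|-|j'|}\\
&\hspace{35mm}\cdot\prod_kA_{k,j_k}A'_{k,j'_k}\Bigl(\frac{y_k}{y_0+\cdots+y_m}\Bigr)^{D_k-j_k-j'_k},\\
B_2(x)&=-\sum_{\substack{n\in\Z^m\\ n_k\geq\mu_k\ (0\leq k\leq m)}}(-1)^{pn_0}x^n\Bigl(\bigotimes_k\La_{k,n_k}\Bigr)\Bigl(\frac1{s_0+\cdots+s_m}\Bigr).
\end{align*}
Here $y$ runs over the $p^m$ vectors with $y_0=-1$ and $y_l^p=x_l$, and $s_0,\ldots,s_m$ are independent variables. In particular, $B_1=0$ if $D\leq0$, and $B_2=0$ if $\mu>0$.
\end{Th}
\begin{proof}
Let $Q^+_{0,n_0}$ be the polynomial part of $Q_{0,n_0}$. The partial fraction decomposition gives
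$$
Q_{0,n_0}(-s_1-\cdots-s_m)=Q^+_{0,n_0}(-s_1-\cdots-s_m)-\La_{0,n_0}\Bigl(\frac1{s_0+s_1+\cdots+s_m}\Bigr).
$$
The second term contributes $B_2$ to (\ref{B-def}). We show that the first contributes $B_1$.

Fix $n\in\Z^m$. For a polynomial $F$, the number $\La_{l,n_l}(F)$ is the coefficient of $s_l^{-1}$ in the expansion of $FQ_{l,n_l}$ at infinity. This is true also for $n_l<\mu_l$. We may thus substitute Lemma \ref{expansion} for every $k$. Put $S_l=ps_l$ and, for $j,j'\in\N^{m+1}$,
\begin{gather*}
M_l=pn_l-D_l+j_l+j'_l,\qquad N=D_0-pn_0-1-j_0-j'_0,\\
e=N-|M|=D-1-|j|-|j'|.
\end{gather*}
The part $Q^+_{0,n_0}$ consists of the terms with $N\geq0$, since these are polynomials and the others vanish at infinity. The terms with $M_l<0$ are polynomials in $s_l$ and contribute nothing. For $M_l\geq0$, we have
$$
(S_l+1-\be_l+j_l)_{-M_l-1}=\prod_{h=0}^{M_l}\frac1{S_l-(\be_l-j_l)-h}.
$$
The coefficient of $s_l^{-1}$ in the product of this function and a polynomial $F(S_l)$ is $(\De^{M_l}F)(\be_l-j_l)/(p\,M_l!)$, where $\De F(S)=F(S+1)-F(S)$.

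We apply this in each variable to $(1-\be_0+j_0-S_1-\cdots-S_m)_N$. Since $\De(z-S)_N=-N(z-S)_{N-1}$, the result is zero if $e<0$, and otherwise it is
$$
p^{-m}(-1)^{|M|}\frac{(e+|M|)!}{e!\prod_lM_l!}\,(\ga+1+|j|)_e.
$$
The powers of $p$ in Lemma \ref{expansion} multiply to $p^{m+1-D}$, because $\sum_kn_k=0$. Moreover, $(-1)^{pn_0+|M|}=(-1)^{e+1}y_0^{D_0-j_0-j'_0}$.

Now fix $j,j'$ with $e\geq0$, and sum over the $n$ with all $M_l\geq0$. The condition $N\geq0$ is then automatic. Averaging the multinomial series over the roots $y_l$ selects the exponents $M_l\equiv j_l+j'_l-D_l \pmod p$, so that
$$
\sum_n\frac{(e+|M|)!}{e!\prod_lM_l!}\,x^n=p^{-m}\sum_y\frac{\prod_ly_l^{D_l-j_l-j'_l}}{(1-y_1-\cdots-y_m)^{e+1}}.
$$
We have $1-y_1-\cdots-y_m=-(y_0+\cdots+y_m)$ and $e+1=\sum_k(D_k-j_k-j'_k)$. Collecting the factors, we obtain $B_1$.
\end{proof}

When the nodes are distinct, the coefficients of $B_2$ are sums of simple residues. The following form is valid in all cases. We write $P[\zeta_0,\ldots,\zeta_N]$ for a divided difference.

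\begin{Prop}\label{paths}
Let $Z_{k,n_k}=(\zeta_{k,0},\ldots,\zeta_{k,N_k})$, in any order. Then
$$
\Bigl(\bigotimes_k\La_{k,n_k}\Bigr)\Bigl(\frac1{s_0+\cdots+s_m}\Bigr)
=\sum_v(-1)^{|v|}\prod_kP_{k,n_k}[\zeta_{k,v_k},\ldots,\zeta_{k,N_k}]\sum_{\mathcal P}\prod_{w\in\mathcal P}\frac1{\sum_k\zeta_{k,w_k}}.
$$
Here $0\leq v_k\leq N_k$, and $\mathcal P$ runs over the increasing lattice paths from $0$ to $v$ in $\N^{m+1}$, with both end points included.
\end{Prop}
\begin{proof}
Let $F_v$ be the divided difference of $F=1/\sum s_k$ at the nodes $\zeta_{k,0},\ldots,\zeta_{k,v_k}$ in each variable. By the Leibniz rule, the left-hand side is $\sum_vF_v\prod_kP_{k,n_k}[\zeta_{k,v_k},\ldots,\zeta_{k,N_k}]$. The same rule applied to $F\cdot\sum s_k=1$ gives $F_v\sum_k\zeta_{k,v_k}=-\sum_wF_w$ for $v\neq0$, where $w$ runs over the immediate predecessors of $v$. The claim follows by induction on $|v|$.
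\end{proof}

\begin{Ex}
For $F_C$, take $(a',b',c')=(1+g-a,1+h-b,2-c)$ with $g,h\in\N$. Then $\mu>0$ and $D=g+h-m+1$. Theorem \ref{TPR} gives
\begin{align*}
&\sum_I(-1)^{\#I}(1-a_I)_g(1-b_I)_h\,F_C(a_I,b_I,c^I;x)\,F_C(1+g-a_I,1+h-b_I,2-c^I;x)\\
&\qquad=\begin{cases}0&(g+h<m),\\[1mm]
\displaystyle\frac{\prod_l(1-c_l)}{2^m}\sum_{y_l=\pm\sqrt{x_l}}\frac1{y_1\cdots y_m(1-y_1-\cdots-y_m)}&(g+h=m).\end{cases}
\end{align*}
The case $(g,h)=(1,0)$, $m\geq2$ is the second relation of \cite[Theorem 6.1]{G}. For $m=2$ and $g=h=1$, the right-hand side is $2(1-c_1)(1-c_2)/R(x)$, in agreement with \cite[Corollary 6.1]{GM}.
\end{Ex}

\section{Poles and vanishing of the bilinear sums}\label{sec-shape}
In this section, we determine the shape of the rational function $B(x,x)$. The matrix $r$ is fixed, and ``generic'' means outside a proper algebraic subset of the space of $\rho$.

\begin{Th}\label{shape}
\begin{enumerate}[(i)]
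\item For every admissible $\rho$, the function $R(x)^{D_+}B(x,x)$ is a Laurent polynomial. If $D>0$, the pole along $R=0$ has order exactly $D$ if and only if $\ga$ and $\ga'$ are not both negative integers.
\item The coefficient of $x^n$ in $B(x,x)$ is a nonzero function of $\rho$ if and only if $n_l\geq\mu_l$ for all $l$, and
$$
n_0\geq\mu_0\qquad\text{or}\qquad\sum_l(D_l-pn_l)_+<D.
$$
In particular, $B(x,x)=0$ for all admissible $\rho$ if and only if $D\leq0<\mu$.
\item In the remaining cases, put $\omega_k=\mu_k$ if $\mu\leq0$, and $\omega_k=\max(\mu_k,\lceil(D_k-D+1)/p\rceil)$ if $\mu>0$. For generic $\rho$,
$$
B(x,x)=x_1^{\omega_1}\cdots x_m^{\omega_m}\,\frac{N(x)}{R(x)^{D_+}},
$$
where $N$ is a polynomial of degree $p^{m-1}D_+-\sum_k\omega_k$, prime to $x_1\cdots x_mR^{D_+}$.
\end{enumerate}
\end{Th}
\begin{proof}
(i) The sum $B_1$ is rational in $x$, and its terms have poles of order at most $D$ along $\sum y_k=0$. At a general point of $R=0$, exactly one $y$ satisfies this equation. Only the term $j=j'=0$ can have order $D$. Its coefficient is a nonzero multiple of $(\ga+1)_{D-1}$, and $\ga+\ga'=-D$.

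(ii) The conditions $n_l\geq\mu_l$ are necessary by (\ref{B-def}), so we assume them.

Suppose first that $n_0\geq\mu_0$, and choose $i_k$ with $r_{ki_k}=\mu_k$. At a general point of the hyperplane $\sum_k\rho_{ki_k}=0$, every node is a simple pole of the corresponding $Q_{k,n_k}$, and exactly one sum of nodes vanishes. Hence the coefficient of $x^n$ in $B_2$ has a pole along this hyperplane. The coefficient in $B_1$ is a polynomial in $\rho$, so their sum is not zero.

Suppose next that $n_0<\mu_0$. Then $Q_{0,n_0}$ is a monic polynomial of degree $d=D_0-pn_0-1$. We claim that the least $h\geq0$ such that $\La_{l,n_l}(s^h)$ is a nonzero function of $\rho$ is $h_l=(pn_l-D_l)_+$. If $pn_l\geq D_l$, this follows from the degree of $Q_{l,n_l}$. Otherwise $\deg P_{l,n_l}$ is at least the number of nodes. Add a common variable $z$ to those $\rho_{li}$ which occur in $P_{l,n_l}$. The nodes do not move, and $\La_{l,n_l}(1)$ becomes the divided difference of $P_{l,n_l}(s-z)$, which is a nonzero polynomial in $z$. This proves the claim.

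The coefficient of $x^n$ is therefore zero if $d<\sum h_l$. If $d\geq\sum h_l$, add $z$ to all the $\rho_{0i}$. The coefficient becomes a polynomial in $z$, in which $z^{d-\sum h_l}$ occurs with the nonzero coefficient
$$
\pm\frac{d!}{(d-\sum h_l)!\prod h_l!}\prod_l\La_{l,n_l}(s^{h_l}).
$$
Since $h_l=pn_l-D_l+(D_l-pn_l)_+$, the inequality $d\geq\sum h_l$ is the one in the statement.

(iii) By (ii), the least exponent of $x_l$ is $\omega_l$ for generic $\rho$. Now pass to homogeneous coordinates. Then $B_1$ is a sum over the points $[y]\in\mathbb P^m$ with $[y_0^p:\cdots:y_m^p]=[x_0:\cdots:x_m]$, and $(-1)^{pn_0}x^n$ becomes $\prod_kx_k^{n_k}$. Thus $B_1+B_2$ is unchanged when $x_0,\ldots,x_m$ and the rows of $\rho$ and $r$ are permuted simultaneously. Its order along $x_0=0$ is therefore $\omega_0$. Together with (i), this gives the claim.
\end{proof}

\begin{Cor}\label{classification}
Let $p=2$. Order each row so that $d_k=r_{k2}-r_{k1}\geq0$. For generic $\rho$, the function $B(x,x)$ is a Laurent polynomial if and only if
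$$
2\mu+d_0+\cdots+d_m\leq m+1.
$$
Under this condition, it is zero exactly when $\mu>0$, and a nonzero monomial exactly when $\mu=0$. In the last case, put $K=\{k\mid d_k=0\}$ and $q=\#K$. Then, for every admissible $\rho$,
$$
B(x,x)=(-1)^{q+1}\prod_lx_l^{\mu_l}\prod_{k\notin K}(1+\nu_k)_{d_k-1}
\sum_{\{K_h\}}\prod_{h=0}^q\frac1{\sum_{k\notin K_h}\rho_{k1}+\sum_{k\in K_h}\rho_{k2}},
$$
where the sum is over the chains $\emptyset=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_q=K$.
\end{Cor}
\begin{proof}
We have $D=2\mu+\sum d_k-m-1$, so the classification follows from Theorem \ref{shape}. If $D\leq0$ and $\mu=0$, only the term $n_k=\mu_k$ of $B_2$ remains. For $k\in K$, the nodes are $\rho_{k1},\rho_{k2}$, and $P_{k,\mu_k}=1$. For $k\notin K$, the only node is $\rho_{k1}$, and $P_{k,\mu_k}(\rho_{k1})=(1+\nu_k)_{d_k-1}$. Proposition \ref{paths} gives the formula.
\end{proof}

\begin{Rem}
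For $F_C$, the shifts correspond bijectively to the values of $\mu$ and of the $m+1$ signed differences $r_{k2}-r_{k1}$. Hence exactly $\sum_h2^h\binom{m+1}h^2$ shifts give a monomial. This number is $13$, $63$, $321$ for $m=1,2,3$. The first relation of \cite[Theorem 6.1]{G} has $\mu=0$ and $(d_0,\ldots,d_m)=(2,0,\ldots,0)$.
\end{Rem}

\section{Intersection numbers of twisted cocycles}\label{sec-coh}
In this section, we consider $E_C$ under the assumptions of \cite{G}, namely $a_I,b_I,c_l\notin\Z$. We write $a_*=a_{\{1,\ldots,m\}}$, $v=1-\sum t_l$, $w=1-\sum x_l/t_l$ and
$$
\Omega(a,b,c)=\prod_lt_l^{-c_l}\cdot v^{-a_*}w^{-b}\,dt,\qquad dt=dt_1\wedge\cdots\wedge dt_m.
$$
Let $u$ be a multi-valued function on $\{t\in(\C^*)^m\mid vw\neq0\}$ which is a product of powers of $t_l,v,w$, with exponents congruent modulo $\Z$ to those in $\Omega(a,b,c)$. The $m$-th twisted cohomology groups of $u$ and $u^{-1}$ are spanned by the forms $t^nv^gw^hdt$ with integer exponents \cite{AK}. Their intersection form $I_c$, normalized as in \cite[Section 5]{G}, is therefore determined by the following theorem.

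\begin{Th}\label{C-intersection}
Let $\psi,\psi'$ be two such forms, with $u\psi=\Omega(a,b,c)$ and $u^{-1}\psi'=\Omega(a',b',c')$. Then
$$
I_c(\psi,\psi')=\frac{(-1)^{\sum(c_l+c'_l)}\,(-2\pi\sqrt{-1})^m}{(1-a_*)_{a_*+a'_*-1}\,(1-b)_{b+b'-1}}\,\bigl(B_1(x)+B_2(x)\bigr).
$$
\end{Th}
\begin{proof}
By analytic continuation, we may take $x$ small and positive. We use the bases $\{\De_I\}$ and $\{\De_I^\vee\}$ of twisted cycles constructed in \cite[Section 4]{G}. They depend only on the exponents modulo $\Z$. By \cite[Proposition 4.3, Theorems 4.4 and 4.6]{G}, we have
$$
\int_{\De_I}\Omega(a,b,c)=\frac{\Ga(1-a_*)\Ga(1-b)}{\Ga(1-a_I)\Ga(1-b_I)}\prod_l\Ga(1-c_l^I)\cdot f_I,
$$
the same formula holds for $\De_I^\vee$ and $(a',b',c')$, and the intersection matrix of these bases is diagonal with entries
$$
H_I=\frac{(-1)^{\#I}\sin\pi a_I\,\sin\pi b_I}{(-2\sqrt{-1})^m\sin\pi a_*\,\sin\pi b\,\prod_l\sin\pi c_l}.
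$$
The compatibility of the pairings (\cite{CM}, \cite[Section 6]{G}) says that
$$
I_c(\psi,\psi')=\sum_I\frac1{H_I}\int_{\De_I}u\psi\int_{\De_I^\vee}u^{-1}\psi'.
$$
For $z+z'=N\in\Z$, the reflection formula gives
$$
\Ga(1-z)\Ga(1-z')=\frac{\pi\,(z)_{1-N}}{\sin\pi z}=\frac{(-1)^{N-1}\pi}{(1-z)_{N-1}\sin\pi z}.
$$
We use the first expression for $z=c^I_l$ and the second for $z=a_*,b,a_I,b_I$. All the sines cancel, and the $I$-th term becomes $\kappa_If_If'_I$ times the constant in the statement. Theorem \ref{TPR} completes the proof.
\end{proof}

\begin{Ex}
Take $u=\prod t_l^{1-c_l}v^{1-a_*}w^{-b}$ and $\vph'=dt/(t_1\cdots t_mvw)$. Then $u\vph'=\Omega(a,b+1,c)$ and $u^{-1}\vph'=\Omega(2-a,1-b,2-c)$, so $\mu=2$ and $D=3-m$. Hence the number $I_c(\vph',\vph')$ of \cite[Remark 5.4]{G} is zero for all $m\geq3$.
\end{Ex}

\section{Completeness of the twisted period relations}\label{sec-complete}
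In this section, $p=2$, and $\rho$ and $\rho'$ are independent of each other. When $\rho+\rho'$ is an integer matrix, we denote (\ref{B-def}) by $B_{\rho,\rho'}$. For a tensor $T\in\Sol(\rho)\ot\Sol(\rho')$, we put $\overline T(x)=T(x,x)$. Note that $\overline T\neq0$ if $T$ has rank one.

We call $T$ \emph{standard} if $T=x'^{\,t}B_{\rho,\rho''}(x,x')$, where $\rho+\rho''$ is an integer matrix and $\rho'$ is a twist of $\rho''$ by $t$. In this case Theorem \ref{TPR} evaluates $\overline T$. We call $T$ \emph{trivial} if $\rho'$ is a twist of $\rho$ by $t$ and $T=f\ot x^tg-g\ot x^tf$ with $f,g\in\Sol(\rho)$.

Let $\Pi$ be the kernel of $\pi_1(X,\dot x)\to\pi_1((\C^*)^m)=\Z^m$. It fixes rational functions and power functions. Its image under the monodromy is the reflection subgroup considered in \cite{BH,GK}. Our second main theorem is the following.

\begin{Th}[Completeness]\label{complete}
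Suppose that $\rho$ and $\rho'$ satisfy (\ref{irr}), and let $T\in\Sol(\rho)\ot\Sol(\rho')$. Then $\overline T$ is invariant under $\Pi$ if and only if $T$ is a linear combination of standard and trivial tensors. In particular, $T$ is such a combination whenever $\overline T$ is zero or a rational function.
\end{Th}

For the proof, we study the solutions near $R=0$. Put $x_l=y_l^2/y_0^2$, $\pa_k=\pa/\pa y_k$ and $u=\prod_ky_k^{-\be_k}\cdot f$. The factor $\prod y_k^{-\be_k}$ does not affect the action of $\Pi$. The system (\ref{symmetric}) becomes
\begin{equation}\label{normal}
\Bigl(\pa_l^2-\frac{\nu_l^2-\frac14}{y_l^2}\Bigr)u=\Bigl(\pa_0^2-\frac{\nu_0^2-\frac14}{y_0^2}\Bigr)u,\qquad\sum_ky_k\pa_ku=\ga u.
\end{equation}
Let $V$ and $V'$ be its solution spaces for $\rho$ and $\rho'$. If $V\cap V'\neq0$, then $\ga=\ga'$ and $\nu_k^2=\nu_k'^2$ for all $k$, so $\rho'$ is a twist of $\rho$.

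Put $L=y_0+\cdots+y_m$. We work near a point of $L=0$ at which no $y_k$ and no other form $y_0\pm y_1\pm\cdots\pm y_m$ vanishes. Let $\si$ be a small loop around $L=0$ there. Since $R$ is irreducible, the conjugates of $\si$ generate $\Pi$. We say that a function has \emph{order} $e\in\C$ if it is $L^e\phi$, with $\phi$ meromorphic and neither identically zero nor identically infinite on $L=0$. Expansions in $L$ are taken at a general point of $L=0$.

\begin{Lem}\label{transport}
If $u\in V$ has order $e\neq0$, then $e=\ga$, and $L^{-\ga}u$ is constant on $L=0$. In particular, the holomorphic solutions vanishing on $L=0$ form a space of dimension at most one.
\end{Lem}
\begin{proof}
Substitute $u=L^e\phi$ in the first equations of (\ref{normal}). The terms in $L^{e-2}$ cancel, and those in $L^{e-1}$ give $2e(\pa_l-\pa_0)\phi=0$ on $L=0$. Thus $\phi$ is a nonzero constant there. It is also homogeneous of degree $\ga-e$, so $e=\ga$. Two independent holomorphic solutions vanishing on $L=0$ would have a nonzero combination of order greater than $\ga>0$, which is impossible.
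\end{proof}

The proof of the next lemma uses the principal symbols in the manner of \cite{HT,KMOT,BFGMT}.

\begin{Lem}\label{local}
\begin{enumerate}[(i)]
\item The elements of $V$ have moderate growth along $L=0$. Those holomorphic there form a subspace of codimension at most one.
\item If $\rho^{(n)}\to\rho$, then along a subsequence suitable bases of $\Sol(\rho^{(n)})$ converge to a basis of $\Sol(\rho)$, locally uniformly on the universal covering of $X$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $U$ be the column of all partial derivatives of $u\in V$ of order at most $m$. For $\vep=(1,\pm1,\ldots,\pm1)$, put $q_\vep(\xi)=\prod_l(\xi_0+\vep_l\xi_l)$. Modulo the ideal generated by the $\xi_l^2-\xi_0^2$, the forms $\xi_0q_\vep$ span all forms of degree $m+1$, and $\xi_kq_\vep\equiv\vep_k\xi_0q_\vep$. By (\ref{normal}), each derivative of $u$ of order $m+1$ is therefore a constant combination of the $\pa_0q_\vep(\pa)u$, plus a combination of the entries of $U$. Applying $q_\vep(\pa)$ to the last equation of (\ref{normal}), we see that $(\vep\cdot y)\pa_0q_\vep(\pa)u$ is a combination of the entries of $U$. Hence
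\begin{equation}\label{Pfaff}
\pa_kU=\Bigl(G_k+\sum_\vep\frac{v_{k\vep}H_\vep}{\vep\cdot y}\Bigr)U.
\end{equation}
Here $v_{k\vep}$ is a constant column, and the matrix $G_k$ and the row $H_\vep$ are polynomial in $y_0^{\pm1},\ldots,y_m^{\pm1}$ and $\rho$.

(i) The pole of (\ref{Pfaff}) along $L=0$ is simple, which gives moderate growth. On a transverse disc in the $y_0$-direction, a constant change of basis brings the equation to the form $\mathrm{diag}(L,1,\ldots,1)\,dU/dL=G(L)U$ with $G$ holomorphic. By Lettenmeyer's theorem (see \cite{HSW}), the solutions of such a system which are holomorphic at $L=0$ have codimension at most one. If $U$ is holomorphic on the disc, then $u$ is fixed by $\si$, and so it is meromorphic. By Lemma \ref{transport}, a pole of $u$ would have a constant leading coefficient, and would appear on the disc. Thus $u$ is holomorphic.

(ii) Choose bases whose vectors $U$ at the base point are orthonormal, and pass to a subsequence along which these vectors converge. By (\ref{Pfaff}), the bases converge to $2^m$ independent solutions. These form a basis by Proposition \ref{known}.
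\end{proof}

The following computation controls the relations with two terms.

\begin{Lem}\label{two-term}
Let $g$ be a nonconstant function of order $e$, and let $u_1,u_2\in V$ satisfy $gu_1,gu_2\in V'$. Suppose that $w=u_1/u_2$ has a nonzero order, or that $w-\log L$ is meromorphic. Then $e=(\ga'-\ga)/2\neq0$.
\end{Lem}
\begin{proof}
By (\ref{normal}), the function $u_2\pa_k^2u_1-u_1\pa_k^2u_2=\pa_k(u_2^2\pa_kw)$ is independent of $k$. So is $\pa_k(g^2u_2^2\pa_kw)$, by the same argument in $V'$. It follows that $\pa_kg\cdot\pa_kw$ is independent of $k$.

The assumption on $w$ gives $\pa_0w\neq0$ and $\pa_kw=(1+L\eta_k)\pa_0w$ with $\eta_k$ holomorphic. Since $w$ is homogeneous of degree $0$, we have $\sum y_k\eta_k=-1$. Since $g$ is homogeneous of degree $\ga'-\ga$, we obtain
$$
(\ga'-\ga)g=\sum_ky_k\pa_kg=\pa_0g\sum_k\frac{y_k}{1+L\eta_k}=\bigl(2L+O(L^2)\bigr)\pa_0g.
$$
If $\ga'=\ga$, then $\pa_0g=0$, so all $\pa_kg$ vanish, contrary to the assumption. Hence $\ga'\neq\ga$, and the leading terms give $2e=\ga'-\ga$.
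\end{proof}

\begin{Prop}\label{invariant}
Let $\rho,\rho'$ satisfy (\ref{irr}), and let $\overline T$ be invariant under $\Pi$. Suppose that $\rho'$ is not a twist of $\rho$, or that $\rho'=\rho$ and $T$ is symmetric. Then $T$ itself is invariant under $\Pi$.
\end{Prop}
\begin{proof}
The assumptions are preserved by the action of $\pi_1(X,\dot x)$ on $T$. It thus suffices to show that $T_1=\si T-T$ is zero. Suppose that it is not.

By Lemma \ref{local} (i), we can write $\si u=u+\ell(u)\de$ on $V$ and $\si u'=u'+\ell'(u')\de'$ on $V'$, with linear forms $\ell,\ell'$. Then
$$
T_1=\de\ot h'-h\ot\de'
$$
for some $h\in V$ and $h'\in V'$. Since $\overline{T_1}=0$, the rank of $T_1$ is two. Hence $\si$ is nontrivial on both spaces, and $\ker\ell$ and $\ker\ell'$ are the spaces of holomorphic solutions. Moreover, the pairs $\de,h$ and $\de',h'$ are independent, and
$$
g:=\de'/\de=h'/h.
$$
If $\rho'=\rho$, we may take $\de'=\de$. Then $T_1$ is both symmetric and skew-symmetric, a contradiction. So $\rho'$ is not a twist of $\rho$, and $g$ is not constant.

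The functions $\de$ and $\de'$ are eigenvectors of $\si$, with eigenvalues $\la=1+\ell(\de)$ and $\la'=1+\ell'(\de')$. By moderate growth, $\de$, $\de'$ and $g$ have orders.

\emph{Case 1: $\la\neq1$ or $\la'\neq1$.} By symmetry, let $\la\neq1$. Adding a multiple of $(\de,\de')$ to $(h,h')$, we may assume that $h$ is holomorphic. Then $h'=gh$ is an eigenvector with eigenvalue $\la'/\la$. As $\si$ is trivial on $V'/\C\de'$, we get $\la'=\la$. Thus the orders of $\de$ and $\de'$ are not integers. By Lemma \ref{transport}, they are $\ga$ and $\ga'$, and $g$ has order $\ga'-\ga$. This contradicts Lemma \ref{two-term} for $w=h/\de$.

\emph{Case 2: $\la=\la'=1$.} Let $\tau$ be a conjugate of $\si$, with corresponding data $\ell_\tau,\de_\tau,\ell'_\tau,\de'_\tau$. For every tensor $S$, we have
$$
(\tau-1)^2S=2(\ell_\tau\ot\ell'_\tau)(S)\cdot\de_\tau\ot\de'_\tau.
$$
Therefore $(\ell_\tau\ot\ell'_\tau)(S)=0$ whenever $\tau$ fixes $\overline S$.

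We first apply this to $S=T$ and $\tau=\si$. It shows that we may take $h'=(\ell\ot1)T$ and $h=-(1\ot\ell')T$, and that $\ell(h)=\ell'(h')=0$. So $h,h',\de,\de'$ are all holomorphic.

We next apply it to $S=T_1$ and any $\tau$. It shows that the linear forms $u\mapsto\ell_\tau(u)$ and $u\mapsto\ell'_\tau(gu)$ on $\C\de+\C h$ are dependent. Let $u\neq0$ be a common zero. Then $\tau$ fixes $u$ and $gu$, and hence $g$. Consequently, $W=\{u\in V\mid gu\in V'\}$ is stable under $\Pi$.

Since $\Pi$ is a normal subgroup and the monodromy is irreducible, Clifford's theorem gives a $\Pi$-stable complement to $W$. The loop $\si$ is trivial on this complement, because $\de\in W$. Hence some $u\in W$ has $\ell(u)=2\pi\sqrt{-1}$, and $u/\de-\log L$ is meromorphic. By Lemma \ref{two-term}, the order of $g$ is a nonzero integer. If it is positive, both $\de'$ and $h'$ vanish on $L=0$. If it is negative, both $\de$ and $h$ do. Either case contradicts Lemma \ref{transport}.
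\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
The ``if'' part follows from Theorem \ref{TPR}. Conversely, let $\overline T$ be invariant under $\Pi$. The statement is unaffected by twisting $\rho'$. If $\rho'$ is a twist of $\rho$, we may thus assume $\rho'=\rho$, and we subtract the skew-symmetric part of $T$, which is a sum of trivial tensors. By Proposition \ref{invariant}, we may now assume in all cases that $T$ is invariant under $\Pi$.

By Chevalley's theorem, a tensor product of finite-dimensional irreducible complex representations of a group is semisimple. So the $\Pi$-invariant tensors form a direct sum of characters of $\Z^m$. Each character is the monodromy of a power function. After decomposing $T$ and twisting $\rho'$, we may assume that $T\neq0$ is invariant under $\pi_1(X,\dot x)$. By Schur's lemma, $\Sol(\rho')$ is then dual to $\Sol(\rho)$, and $T$ spans the invariant tensors.

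The monodromy of $E(\rho)$ around $x_k=0$ has the eigenvalues $\exp(2\pi\sqrt{-1}\rho_{ki})$, $i=1,2$, each counted $2^{m-1}$ times. For $k\geq1$, this follows from the basis $\{f_I\}$ and Lemma \ref{local} (ii). For $k=0$, it follows from the symmetry of (\ref{symmetric}). By the duality, we can therefore order each row of $\rho'$ so that $r=\rho+\rho'$ is an integer matrix. By (\ref{irr}), $\rho$ is admissible. It remains to show that $B=B_{\rho,\rho'}$ is invariant and nonzero.

Keep $r$ fixed, and replace $\rho$ by a nearby non-logarithmic matrix with $\ga\neq\ga'$. Then $\rho'=r-\rho$ is not a twist of $\rho$. By Theorem \ref{TPR} and Proposition \ref{invariant}, $B$ is invariant under $\Pi$. By Proposition \ref{B-series} (i), it is also invariant under the loops in $\D$, which generate $\Z^m$. Hence it is invariant under $\pi_1(X,\dot x)$. This passes to the original $\rho$ by Proposition \ref{B-series} (ii) and Lemma \ref{local} (ii).

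Finally, for fixed $x/x'$, the series (\ref{B-def}) is a Laurent series in $x'$. Take $n$ with $n_l\geq\max_ir_{li}$, so that $P_{l,n_l}=1$. By (\ref{irr}), $Q_{0,n_0}(-|\zeta|)\neq0$ for every $\zeta\in\prod_lZ_{l,n_l}$. The residue at $\zeta$ is thus $(x/x')^\zeta$ times a nonzero polynomial in the $\log(x_l/x'_l)$. Such functions are linearly independent for distinct $\zeta$. Therefore the coefficient of $x'^{\,n}$ is not zero, and $T$ is a multiple of $B$.
\end{proof}

\begin{Rem}
Irreducibility cannot be omitted. If $a=a'=0$, then $T=1\ot1$ has $\overline T=1$, while for general $b,c,b',c'$ there are no standard or trivial tensors.
\end{Rem}

\end{document}
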